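\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Inc}{\operatorname{Inc}(\N)}
\newcommand{\Sym}{\mathfrak S_\infty}
\DeclareMathOperator{\initial}{in}

\begin{document}
\title[Finite Gr\"obner bases of symmetric toric ideals]{A short proof that symmetric toric ideals have finite equivariant Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krone proved that the kernel of a monomial map equivariant under the infinite symmetric group has a finite Gr\"obner basis up to symmetry, for a suitably built order, when there are finitely many orbits of variables and each target variable has one running index. We give a short proof whose only outside ingredient is Higman's lemma. It shows that the graded reverse lexicographic order works for every such map. The proof also covers the elimination orders needed for computation. An example shows that the theorem does not extend to all orders.
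\end{abstract}

\maketitle

\section{Introduction}
Many families of toric ideals from algebraic statistics are generated by finitely many orbits of the infinite symmetric group $\Sym$, although the rings containing them are not Noetherian up to symmetry \cite{HS12}. Draisma, Eggermont, Krone and Leykin \cite{DEKL15} proved this for the kernel of any equivariant monomial map $\phi$ with finitely many orbits of variables and one running index in the target. Krone \cite[Theorem 4.1]{Kro16} went on to show that $\ker\phi$ has a finite equivariant Gr\"obner basis. See \cite{HKL16} for a survey, and \cite{LR23} for stronger results when the source variables also have only one running index.

The only earlier proof of Krone's theorem that we know is the original one. It passes to a standard set of variables and factors $\phi$ through a matching monoid. For the first factor it bounds the degree of a Gr\"obner basis, using a description of that monoid by inequalities. For the second it quotes the Noetherianity of the matching monoid ring, which is the hardest part of \cite{DEKL15}. A lifting estimate and a hybrid monomial order then join the two bases.

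Here we work with $\phi$ directly and need none of these steps. Write the index tuples of the factors of a monomial as the rows of a table. Permuting entries within columns, which we call shuffling, does not change the image under $\phi$. Two short lemmas about tables, together with Higman's lemma, show that a monomial ideal closed under shuffling and under increasing relabelings is generated in bounded degree. The graded reverse lexicographic initial ideal is not closed under shuffling. However, each of its minimal generators is a minimal generator of an ideal that is, and up to symmetry only finitely many such ideals occur. This proves the theorem, and with it the finite generation result of \cite{DEKL15}. As in \cite{Kro16}, the degree bound is not explicit.

Several ideas are borrowed. Shuffles are the relations of the matching monoid of \cite{DEKL15}, and exchanges within columns are familiar from the Birkhoff model \cite{DE06,YOT14}. Lemma \ref{lem:split} adapts the proof of the Erd\H{o}s--Rado sunflower lemma \cite{ER60}. The use of Higman's lemma for symmetric ideals goes back to \cite{Coh67,AH07,HS12}. Bounding a reverse lexicographic basis by following the smallest variable is done for the Birkhoff model in \cite{DS98}, and for the first factor of $\phi$ in \cite[Proposition 4.5]{Kro16}, after an argument of Draisma. We apply that device to all of $\phi$. The quantity it leads to is a graded form of the $\omega$-invariant of factorization theory \cite{GH08}.

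The proof ends in Section \ref{sec:exist}. The last two subsections are supplements. One recovers the hybrid orders and the computational application of \cite{Kro16}. The other gives a negative answer to the question, raised there, of whether every order respecting the increasing maps has a finite basis.

\section{Preliminaries}
Let $K$ be a field, $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Let $\Sym$ be the group of permutations of $\N$ that move finitely many elements, and $\Inc$ the monoid of strictly increasing maps $\N\to\N$.

Throughout, $Y$ is a set of variables on which $\Sym$ acts with finitely many orbits. The {\em width} $w(f)$ of $f\in K[Y]$ is the least $n$ such that $f$ is fixed by all permutations fixing $[n]$ pointwise. We assume that every variable has finite width. Then $\rho\in\Inc$ acts on $K[Y]$ by $\rho f=\sigma f$, where $\sigma\in\Sym$ is any permutation agreeing with $\rho$ on $[w(f)]$. Let $X=\{x_{h,j}\mid h\in[\ell],\ j\in\N\}$ with $\sigma x_{h,j}=x_{h,\sigma(j)}$, and let
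\[ \phi:K[Y]\to K[X] \]
be a $\Sym$-equivariant $K$-algebra homomorphism sending variables to monomials.

From the $p$th orbit of $Y$, for $p\in[N]$, pick a variable $y_p$ of least width $k_p$, and put $k=\max(1,k_1,\ldots,k_N)$. By a {\em tuple} we always mean a tuple of distinct elements of $\N$. For a tuple $\alpha$ of length at least $k_p$, write $y_{p,\alpha}=\sigma y_p$, where $\sigma(i)=\alpha_i$ for all $i$. Every variable is $y_{p,\alpha}$ for some $k$-tuple $\alpha$, not necessarily unique, and $\tau y_{p,\alpha}=y_{p,\tau\alpha}$ for $\tau$ in $\Sym$ or $\Inc$.

\begin{definition}
A {\em monomial order} is a well-order on monomials that is preserved by multiplication. It {\em respects} $\Inc$ if $v<u$ implies $\rho v<\rho u$ for all $\rho\in\Inc$. For such an order, an {\em $\Inc$-equivariant Gr\"obner basis} of $\ker\phi$ is a set $H\subseteq\ker\phi$ such that the leading monomials of the polynomials $\rho h$, with $\rho\in\Inc$ and $h\in H$, generate the initial ideal $\initial(\ker\phi)$.
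\end{definition}

The leading term of an element of $\ker\phi$ has to cancel against other terms under $\phi$. So for a monomial $u$,
\begin{equation}\label{eq:initial}
u\in\initial(\ker\phi)\iff \phi(v)=\phi(u)\text{ for some monomial }v<u.
\end{equation}

To construct an order we first order the variables by their least names, much as in \cite[Proposition 4.2]{Kro16}.

\begin{lemma}\label{lem:order}
Name each $y\in Y$ by the lexicographically least pair $(p,\alpha)$ such that $\alpha$ is a $k_p$-tuple and $y=y_{p,\alpha}$. The lexicographic order on names is a well-order on $Y$ that is preserved by $\Inc$.
\end{lemma}
\begin{proof}
It is clearly a well-order. Suppose $y=y_{p,\alpha}=y_{p,\beta}$ for $k_p$-tuples $\alpha,\beta$, and that $j$ occurs in $\alpha$ but not in $\beta$. Take $m$ outside both tuples. Then $y$ is fixed by the transposition $(j\;m)$ and by all permutations fixing the entries of $\alpha$. These generate all permutations fixing the entries of $\alpha$ other than $j$. So the orbit of $y$ has an element of width less than $k_p$, a contradiction.

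Thus all $k_p$-tuples $\alpha$ representing $y$ have the same set of entries. Any $\rho\in\Inc$ agrees on this set with a permutation, so the $k_p$-tuples representing $\rho y$ are exactly the $\rho\alpha$. Since $\rho$ preserves the lexicographic order on tuples, it takes names to names and preserves their order.
\end{proof}

Given any well-order on $Y$ preserved by $\Inc$, list the factors of each monomial in nondecreasing order. The {\em graded reverse lexicographic order} compares monomials first by degree, and then by comparing these lists lexicographically. It is a well-order and respects $\Inc$. It is preserved by multiplication because, in equal degrees, $v<u$ says that the smallest variable with different exponents in $u$ and $v$ has the larger exponent in $v$.

Higman's lemma \cite{Hig52} says that finite words over a well-quasi-ordered alphabet are well-quasi-ordered by embedding. Every infinite sequence of words therefore has an infinite ascending subsequence. We use it for the alphabet $\mathbb Z_{\geq0}^q$ with the componentwise order, in the following form.

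\begin{lemma}[Higman]\label{lem:higman}
Let $a_1,a_2,\ldots$ be finitely supported functions $\N\to\mathbb Z_{\geq0}^q$. After passing to an infinite subsequence and renumbering, there are $\rho_n\in\Inc$ with $a_1(j)\leq a_n(\rho_n(j))$ for all $j$ and $n$.
\end{lemma}

\section{Shuffles}
\subsection{Two lemmas on tables}
A {\em table} is a finite multiset of $k$-tuples, pictured as the rows of an array with $k$ columns. In particular no row has a repeated entry. A {\em subtable} is a sub-multiset of the rows, possibly empty. Write $S\preceq T$ if each column of $S$ is contained, as a multiset, in the corresponding column of $T$. If corresponding columns are equal as multisets, the tables are {\em shuffles} of each other.

\begin{definition}
A column of $T$ is {\em free} if it contains two different numbers, and the entries in free columns are the {\em free entries}. The {\em spread} $s(T)$ is the largest size of a collection of rows whose free entries, taken together, are all distinct. If $T$ has no free column, we set $s(T)=\infty$.
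\end{definition}

\begin{lemma}\label{lem:split}
Let $T_1,T_2,\ldots$ be tables. After passing to a subsequence, each $T_n$ can be partitioned into subtables $T_n^1,\ldots,T_n^m$, with $m$ independent of $n$, so that $s(T_n^c)\to\infty$ for each $c\in[m]$.
\end{lemma}
\begin{proof}
We use induction on an upper bound $r$ for the number of free columns of the $T_n$. If $s(T_n)\to\infty$, as is the case when $r=0$, take $m=1$.

Otherwise pass to a subsequence with $s(T_n)\leq b$ for some integer $b$. Take rows of $T_n$ that realize the spread, and let $E_n$ be the set of their free entries, so $|E_n|\leq kb$. By maximality, every row of $T_n$ has some $j\in E_n$ in some free column $i$. Choose one such pair $(i,j)$ for each row and group the rows by it. This partitions $T_n$ into $k^2b$ subtables, some possibly empty, each with at most $r-1$ free columns. Apply the induction hypothesis to each of the resulting $k^2b$ sequences in turn.
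\end{proof}

A large spread supplies spare rows, which let us move entries without creating a repetition inside a row.

\begin{example}
The rows $(1,3),(3,2)$ have no shuffle containing $(1,2)$, since the other row would be $(3,3)$. With the spare row $(4,5)$ added, they can be shuffled to $(4,3),(3,5),(1,2)$.
\end{example}

\begin{lemma}\label{lem:swap}
Let $S\preceq T$, where $S$ has $d$ rows and $s(T)\geq(k^2+1)d$. Then some subtable of $T$ with at most $(k+1)d$ rows has a shuffle that contains $S$ as a subtable.
\end{lemma}
\begin{proof}
If $T$ has no free column, then all its rows are equal and $S$ is itself a subtable of $T$. So assume that $T$ has a free column.

Since $S$ has $kd$ entries, there is a subtable $A$ of $T$ with at most $kd$ rows and $S\preceq A$. At most $k^2d$ numbers occur in $A$. Among rows realizing the spread of $T$, at most $k^2d$ have one of these numbers as a free entry. Let $B$ consist of $d$ of the others. The free entries of $B$ are distinct and do not occur in $A$. In particular $A$ and $B$ share no row.

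In each free column of $T$, exchange the $d$ entries of $B$ with $d$ entries of $A$ so that this column of $B$ becomes the corresponding column of $S$, row by row. In the other columns $B$ and $S$ already agree, so $B$ has turned into $S$. The numbers that $A$ receives are distinct and new to $A$, so its rows still have no repeated entry. This is the required shuffle of $A\cup B$.
\end{proof}

\subsection{A degree bound for monomial ideals}
For a table $T$ put $y_p(T)=\prod_{\alpha\in T}y_{p,\alpha}$. Every monomial of $K[Y]$ can be written as $\prod_{p}y_p(T_p)$. A {\em shuffle} of the monomial is the result of replacing each $T_p$ by a shuffle in some such expression. Shuffling preserves the degree.

Shuffling also preserves the image under $\phi$. Indeed, $\phi(y_p)$ is fixed by all permutations fixing $[k]$ pointwise, so it involves only the $x_{h,i}$ with $i\leq k$. Calling their exponents $e_{p,h,i}$, equivariance gives
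\begin{equation}\label{eq:columns}
\phi(y_p(T))=\prod_{i\in[k]}\ \prod_{\alpha\in T}\ \prod_{h\in[\ell]}x_{h,\alpha_i}^{e_{p,h,i}},
\end{equation}
and the $i$th factor depends only on the multiset of entries in column $i$.

\begin{proposition}\label{prop:bound}
Let $J\subseteq K[Y]$ be a monomial ideal that contains all shuffles of its monomials, and suppose $\rho J\subseteq J$ for all $\rho\in\Inc$ fixing $[k]$ pointwise. Then the minimal monomial generators of $J$ have bounded degree.
\end{proposition}
\begin{proof}
Suppose $u_1,u_2,\ldots$ are minimal generators with $\deg u_n\to\infty$. Write each $u_n$ with one table per orbit, and apply Lemma \ref{lem:split} for each orbit in turn. After passing to a subsequence,
\[ u_n=\prod_{c=1}^m y_{p_c}(T_n^c),\qquad s(T_n^c)\to\infty\ \text{ for each }c\in[m], \]
where $m$ and the $p_c$ do not depend on $n$. Let $T_n^0$ be the table with the single row $(1,\ldots,k)$.

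Let $a_n(j)\in\mathbb Z_{\geq0}^{(m+1)k}$ record how often $j$ occurs in each column of each of $T_n^0,\ldots,T_n^m$. By Lemma \ref{lem:higman}, after passing to a further subsequence there are $\rho_n\in\Inc$ with
\[ \rho_nT_1^c\preceq T_n^c\qquad\text{for all $n$ and }c=0,\ldots,m. \]
The case $c=0$ says that $\rho_n$ fixes $[k]$ pointwise, so $\rho_nu_1\in J$.

Put $d=\deg u_1$. Take $n$ so large that $\deg u_n>(k+1)d$ and $s(T_n^c)\geq(k^2+1)d$ for all $c\in[m]$. Apply Lemma \ref{lem:swap} to $\rho_nT_1^c\preceq T_n^c$ for each $c\in[m]$. The resulting subtables give a divisor $u'$ of $u_n$, of degree at most $(k+1)d$, that has a shuffle divisible by $\rho_nu_1$. Hence $u'\in J$. Since $u'$ is a proper divisor of $u_n$, this contradicts minimality.
\end{proof}

\section{Gr\"obner bases of symmetric toric ideals}
\subsection{Existence of a finite basis}\label{sec:exist}
We can now prove Krone's theorem, with an order that does not depend on $\phi$.

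\begin{theorem}\label{thm:main}
Let $\leq$ be the graded reverse lexicographic order given by any well-order on $Y$ preserved by $\Inc$, for instance that of Lemma \ref{lem:order}. Then $\ker\phi$ has a finite $\Inc$-equivariant Gr\"obner basis for $\leq$, consisting of binomials.
\end{theorem}
\begin{proof}
{\em Step 1: auxiliary ideals.} Identify monomial ideals with their sets of monomials. With $u,v$ ranging over monomials and $y\in Y$, define
\begin{align*}
J_0&=\{u\mid \phi(v)=\phi(u)\text{ for some $v$ with }\deg v<\deg u\},\\
J_y&=\{u\mid \phi(v)=\phi(u)\text{ for some multiple $v$ of $y$ with }\deg v=\deg u\}.
\end{align*}
These are ideals. Membership depends only on $\phi(u)$ and $\deg u$, so they are closed under shuffles. For $\tau$ in $\Sym$ or $\Inc$ we have $\tau J_0\subseteq J_0$ and $\tau J_y\subseteq J_{\tau y}$. Hence Proposition \ref{prop:bound} applies to $J_0,J_{y_1},\ldots,J_{y_N}$ and gives a bound $D$ on the degrees of their minimal generators. Since $J_{\sigma y_p}=\sigma J_{y_p}$ for $\sigma\in\Sym$, the same bound holds for every $J_y$.

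{\em Step 2: every minimal generator $u$ of $\initial(\ker\phi)$ has degree at most $D$.} By \eqref{eq:initial} there is $v<u$ with $\phi(v)=\phi(u)$. The monomials $u$ and $v$ are coprime, since canceling a common variable would put a proper divisor of $u$ in $\initial(\ker\phi)$.

If $\deg v<\deg u$, then $u\in J_0\subseteq\initial(\ker\phi)$, so $u$ is a minimal generator of $J_0$.

If $\deg v=\deg u$, let $y$ be the smallest variable of $v$, so that $u\in J_y$. As $v<u$ and the two are coprime, $y$ is smaller than every variable of $u$. Suppose a divisor $u'$ of $u$ lies in $J_y$. Then some multiple $v'$ of $y$ has the same degree and image as $u'$. Since $y$ is smaller than every variable of $u'$, we have $v'<u'$. So $u'\in\initial(\ker\phi)$, which forces $u'=u$. Thus $u$ is a minimal generator of $J_y$. In both cases $\deg v\leq\deg u\leq D$.

{\em Step 3: finitely many orbits.} Let $H$ be the finite set of nonzero elements of $\ker\phi$ that are differences of two monomials of degree at most $D$ in the variables $y_{p,\alpha}$ with $\alpha\in[2kD]^k$. Each binomial $u-v$ from Step 2 can be written with at most $2D$ tuples of length $k$. Choose $\rho\in\Inc$ such that $\rho([2kD])$ contains all their entries. Replacing each tuple by its preimage gives a binomial $h$ with $\rho h=u-v$. It lies in the $\Sym$-orbit of $u-v$, hence in $\ker\phi$, hence in $H$. So $H$ is an equivariant Gr\"obner basis.
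\end{proof}

\subsection{Hybrid orders and computation}
Let $\gamma:K[Y]\to K[X']$ be a second equivariant monomial map, with $X'$ of the same form as $X$. Let $\leq_1$ be an $\Inc$-respecting monomial order on the monoid of monomials in the image of $\gamma$. Define $\leq_\gamma$ by comparing images under $\gamma$ with $\leq_1$ and breaking ties with the order $\leq$ of Theorem \ref{thm:main}. This is an $\Inc$-respecting monomial order. The hybrid orders of \cite{Kro16} arise when $\gamma$ is the map onto the matching monoid.

\begin{proposition}\label{prop:hybrid}
The ideal $\ker\phi$ has a finite $\Inc$-equivariant Gr\"obner basis for $\leq_\gamma$.
\end{proposition}
\begin{proof}
Put $\delta(u)=(\gamma(u),\deg u)$ and order these pairs lexicographically. By \eqref{eq:columns} applied to $\gamma$, shuffles preserve $\delta$. The relations $\delta(v)<\delta(u)$ and $\delta(v)=\delta(u)$ are preserved by multiplication and by $\Inc$, and the second also by $\Sym$. So we may compare values of $\delta$ instead of degrees in the definitions of Step 1 and the two cases of Step 2. This bounds the degree of the minimal generators $u$ of the initial ideal.

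For each such $u$, let $v$ be the least monomial with $\phi(v)=\phi(u)$. No variable of $v$ maps to $1$, so $\deg v\leq\deg\phi(u)$, which is also bounded. Step 3 now applies with a larger $D$.
\end{proof}

This is what the elimination method of \cite[Section 4.2]{Kro16} requires. Extend $\phi$ to $\phi':K[Y\sqcup X]\to K[X]$ by the identity on $X$. Its kernel is generated by the binomials $y-\phi(y)$, which lie in finitely many $\Inc$-orbits. Let $\gamma$ send $Y$ to $1$ and fix $X$. Then $\leq_\gamma$ eliminates $X$, and by Proposition \ref{prop:hybrid} the ideal $\ker\phi'$ has a finite equivariant Gr\"obner basis for it. Algorithm 3.4 of \cite{Kro16} computes such a basis from finitely many orbit generators whenever one exists. The elements of its output that lie in $K[Y]$ form an equivariant Gr\"obner basis of $\ker\phi$.

\subsection{An order with no finite basis}
Some restriction on the order is necessary.

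\begin{proposition}
Let $Y=\{y_{i,j}\mid i,j\in\N,\ i\neq j\}$, with $\Sym$ acting on both indices, and let $\phi(y_{i,j})=x_{1,i}x_{2,j}$. There is an $\Inc$-respecting monomial order for which $\ker\phi$ has no finite $\Inc$-equivariant Gr\"obner basis.
\end{proposition}
\begin{proof}
Call $y_{i,j}$ a {\em descent} if $i>j$. Order the variables by putting the descents first, in the lexicographic order of $(j,-i)$, and then the others, in the lexicographic order of $(i,j)$. Compare monomials first by their images under $\phi$, using any $\Inc$-respecting monomial order on $K[X]$. Break ties by the number of descents, fewer being smaller, and then lexicographically by the nondecreasing lists of factors. Each comparison is preserved by multiplication and by $\Inc$. The result is a well-order because the fibers of $\phi$ on monomials are finite.

For $n\geq2$ put
\[ u=z\,t_1\cdots t_{n-1},\qquad z=y_{2n-1,2},\qquad t_i=y_{2i-1,2i+2}. \]
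It has one descent, and the same image as $y_{1,2}y_{3,4}\cdots y_{2n-1,2n}$, which has none. So $u\in\initial(\ker\phi)$.

A product of distinct $t_i$ has no descent and pairs its first and second indices in increasing order, so it is least in its fiber. This applies to $u/z$. The monomial $u/t_i$ has the $i$ second indices $2,4,\ldots,2i$, but only $i-1$ first indices below $2i$. So every monomial in its fiber has a descent. Moreover $z$ is the smallest variable that can occur in this fiber. A smaller monomial in the fiber would therefore have exactly one descent, namely $z$. Canceling $z$ would contradict the minimality of $u/(zt_i)$ in its fiber. Hence $u/t_i$ is also least in its fiber.

By \eqref{eq:initial}, $u$ is a minimal generator of $\initial(\ker\phi)$ of degree $n$. Since $n$ is arbitrary and $\Inc$ preserves degrees, no finite equivariant Gr\"obner basis exists.
\end{proof}

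\begin{thebibliography}{DEKL15}

\bibitem[AH07]{AH07}
Matthias Aschenbrenner and Christopher~J. Hillar.
\newblock Finite generation of symmetric ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 359(11):5171--5192, 2007.

\bibitem[Coh67]{Coh67}
Daniel~E. Cohen.
\newblock On the laws of a metabelian variety.
\newblock {\em J. Algebra}, 5:267--273, 1967.

\bibitem[DE06]{DE06}
Persi Diaconis and Nicholas Eriksson.
\newblock Markov bases for noncommutative {F}ourier analysis of ranked data.
\newblock {\em J. Symbolic Comput.}, 41:182--195, 2006.

\bibitem[DEKL15]{DEKL15}
Jan Draisma, Rob~H. Eggermont, Robert Krone, and Anton Leykin.
\newblock Noetherianity for infinite-dimensional toric varieties.
\newblock {\em Algebra \& Number Theory}, 9(8):1857--1880, 2015.

\bibitem[DS98]{DS98}
Persi Diaconis and Bernd Sturmfels.
\newblock Algebraic algorithms for sampling from conditional distributions.
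\newblock {\em Ann. Statist.}, 26(1):363--397, 1998.

\bibitem[ER60]{ER60}
Paul Erd\H{o}s and Richard Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem[GH08]{GH08}
Alfred Geroldinger and Wolfgang Hassler.
\newblock Local tameness of $v$-noetherian monoids.
\newblock {\em J. Pure Appl. Algebra}, 212:1509--1524, 2008.

\bibitem[Hig52]{Hig52}
Graham Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[HKL16]{HKL16}
Christopher~J. Hillar, Robert Krone, and Anton Leykin.
\newblock Equivariant {G}r\"obner bases.
\newblock arXiv:1610.02075, 2016.

\bibitem[HS12]{HS12}
Christopher~J. Hillar and Seth Sullivant.
\newblock Finite {G}r\"obner bases in infinite dimensional polynomial rings and applications.
\newblock {\em Adv. Math.}, 229(1):1--25, 2012.

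\bibitem[Kro16]{Kro16}
Robert Krone.
\newblock Equivariant {G}r\"obner bases of symmetric toric ideals.
\newblock arXiv:1604.08517, 2016.

\bibitem[LR23]{LR23}
Dinh~Van Le and Tim R\"omer.
\newblock Equivariant lattice bases.
\newblock arXiv:2309.07246, 2023.

\bibitem[YOT14]{YOT14}
Takashi Yamaguchi, Mitsunori Ogawa, and Akimichi Takemura.
\newblock Markov degree of the {B}irkhoff model.
\newblock {\em J. Algebraic Combin.}, 40:293--311, 2014.

\end{thebibliography}
\end{document}
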